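\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FR}{\mathbf{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\mv}{\mathfrak{v}}
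\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks[4]

\begin{document}

\title[Hilbert expansion of the Landau equation in bounded domains]{Hilbert expansion of the Landau equation in a general bounded domain with specular boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the compressible Euler limit of the Landau equation with Coulomb interaction and specular reflection in an arbitrary smooth bounded domain of $\R^3$. With a self-consistent field, we obtain the Euler--Poisson limit of the Vlasov--Poisson--Landau system. The domain need not be convex, and the smooth limiting flow may have any amplitude and any temperature variation. For well-prepared data, kinetic solutions exist on the whole time interval of the flow. They converge at the sharp rates $\mathrm{Kn}^{1/2}$ in $L^\infty$ and $\mathrm{Kn}^{3/4}$ in $L^2$. The proof uses a multi-scale expansion with a flat Knudsen layer, an $L^2$ estimate relative to a Maxwellian with a small polynomial tail, and a De Giorgi estimate on the scale of the mean free path.
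\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Hilbert's expansion leads formally from a kinetic equation with small Knudsen number $\mathrm{Kn}$ to the compressible Euler equations. For the Boltzmann equation with angular cutoff and without boundary, this limit was proved by Nishida \cite{Nishida} and Caflisch \cite{Caflisch}. Guo--Jang--Jiang \cite{GJJ} gave another proof by the $L^2$--$L^\infty$ method of \cite{Guo10}, and Guo--Jang \cite{GJ} included a self-consistent field.

A wall creates a viscous layer of width $\sqrt{\mathrm{Kn}}$ and a Knudsen layer of width $\mathrm{Kn}$, see Sone \cite{Sone}. Guo--Huang--Wang \cite{GHW} justified the resulting expansion in a half-space with specular reflection; see \cite{OW} for soft cutoff potentials and \cite{JLT} for Maxwell reflection. Huang--Ouyang--Wang \cite{HOW} treated a curved wall by means of the geometric correction of Wu--Guo \cite{WG}. Their theorem concerns hard spheres in a two-dimensional disk, and Euler flows near a constant state with $\max T<2\min T$.

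These works on boundaries depend on the angular cutoff, because they estimate the remainder along characteristics. For charged particles the collisions are described by the Landau operator, which is a nonlinear diffusion in the velocity. Its compressible Euler limit was proved in the absence of boundaries by Duan--Yang--Yu \cite{DYY} and Lei--Liu--Xiao--Zhao \cite{LLXZ}. In bounded domains there is a well-posedness theory near a global Maxwellian at fixed Knudsen number: see \cite{GHJO,DGY,DGO} for specular reflection and \cite{OWu} for in-flow and diffuse reflection. To our knowledge, the compressible Euler limit of the Landau equation has remained open in every domain with boundary, including the half-space. Here we prove it in all smooth bounded domains and for smooth flows of any size.

Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary and outward normal $n$. Put $\e=\sqrt{\mathrm{Kn}}$ and $D=\partial_t+v\cdot\nabla_x$. We study
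\begin{equation}\label{LE}
\cN(F):=DF+E[F]\cdot\nabla_vF-\frac1{\e^2}Q(F,F)=0
\end{equation}
with the boundary condition
\begin{equation}\label{spec}
F(t,x,v)=F(t,x,R_xv),\qquad R_xv=v-2(v\cdot n)n,\quad x\in\partial\Omega .
\end{equation}
The Landau operator with Coulomb interaction is
\begin{equation}\label{Q}
Q(g,h)=\dv_v\big(a[g]\nabla_vh-b[g]h\big)=a[g]:\nabla_v^2h+8\pi gh,
\end{equation}
where
\[
a[g]=\Phi*_vg,\qquad \Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad b[g]=\dv_va[g]=-\frac{2z}{|z|^3}*_vg .
\]
The field is
\[
E[F]=\cE(\varrho[F]-\rho_b),\qquad \varrho[F]=\int_{\R^3}F\dd v,\qquad \cE=-\lambda\nabla_x(-\Delta)^{-1}.
\]
Here $\Delta$ is the Dirichlet Laplacian, $\rho_b\in C^\infty(\bar\Omega)$ is a background density, and $\lambda\in\R$ is fixed. The case $\lambda=0$ is the Landau equation. The case $\lambda>0$ is the Vlasov--Poisson--Landau system with a conducting wall.

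\subsection{Formal Hilbert expansion}
The \emph{moments} of a function of $v$ are its integrals against $(\psi_0,\dots,\psi_4)=(1,v_1,v_2,v_3,|v|^2)$. We call it \emph{microscopic} if they vanish. Thus $L_gh:=Q(g,h)+Q(h,g)$ is always microscopic.

\subsubsection{The interior flow}
We describe a fluid state by $U=(p,u,s)$, where $p=\rho T$ and $s=\log(T^{3/2}/\rho)$. Its Maxwellian is
\[
M_U=\rho T^{-3/2}\mu(\xi),\qquad \xi=\frac{v-u}{\sqrt T},\qquad \mu(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2}.
\]
Let $\FP_Uh$ be the element of $\operatorname{span}\{\psi_iM_U\}$ with the same moments as $h$, and define $\FP_\mu$ likewise. At leading order $F=M_U$, where
\begin{equation}\label{Euler}
\begin{cases}
\partial_tp+u\cdot\nabla p+\frac53p\dv u=0,\\
\partial_tu+u\cdot\nabla u+\rho^{-1}\nabla p-\cE(\rho-\rho_b)=0,\\
\partial_ts+u\cdot\nabla s=0,
\end{cases}
\qquad u\cdot n|_{\partial\Omega}=0 .
\end{equation}
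We fix a solution $U_0\in C^\infty([0,\tau]\times\bar\Omega)$ of \eqref{Euler} with $\rho_0,T_0>0$; see \cite{Schochet} for the local existence theory of the Euler equations. We write $M=M_{U_0}$ and $\FP=\FP_{U_0}$.

\subsubsection{The viscous boundary layer}
Let $\bS(u)=\nabla u+\nabla u^{\top}-\frac23(\dv u)I$. The first microscopic correction to $M_U$ is
\begin{equation}\label{G1}
G^{(1)}=\frac{\e^2}2L_{M_U}^{-1}\Big\{\Big(\bS(u):\xi\otimes\xi+(|\xi|^2-5)\,\xi\cdot\frac{\nabla T}{\sqrt T}\Big)M_U\Big\}.
\end{equation}
When $u\cdot n=0$, it satisfies \eqref{spec} exactly if $(\bS(u)n)_{\tg}=0$ and $\partial_nT=0$ on $\partial\Omega$. In general $U_0$ violates these conditions. They are restored by a layer of amplitude $\e$ and width $\e$ in the tangential velocity and the entropy.

\subsubsection{The Knudsen boundary layer}
The interior and viscous terms leave a defect $m=O(\e^3)$ in \eqref{spec}. To remove it, we freeze the coefficients at a boundary point and normalize the Maxwellian. With $L=L_\mu$ and $\xi^*=(\xi_1,\xi_2,-\xi_3)$, this gives
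\begin{equation}\label{half}
\xi_3\partial_\eta\kappa=L\kappa\quad(\eta>0),\qquad \kappa(0,\xi)-\kappa(0,\xi^*)=-m(\xi).
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. We look for $\kappa=\cK m-\frac12\chi(\eta)m$, with $\cK m$ specular at $\eta=0$. After reflection, the problem is posed on the whole line:
\begin{equation}\label{K}
(\xi_3\partial_\eta-L)\cK m=S,\qquad \cK m(-\eta,\xi)=\cK m(\eta,\xi^*),
\end{equation}
where $S=\frac12(\chi'(\eta)\xi_3m-\chi(\eta)Lm)$ for $\eta>0$, and $S(-\eta,\xi)=S(\eta,\xi^*)$.

We use the following spaces of functions of $\xi$, with their natural seminorms:
\begin{align*}
\cH^0&=\{h:\mu^{-q}h\in L^2\text{ for all }q<1\},&\cH^1&=\{h:h,\nabla h\in\cH^0\},\\
\cH^{-1}&=\{S+\dv H:S,H\in\cH^0\},&\cS&=\{h:\partial^\beta h\in\cH^0\text{ for all }\beta\}.
\end{align*}

\begin{Theorem}\label{thmK}
Let $m\in\cS$ be odd in $\xi_3$, and assume that $\xi_3m$ is microscopic. Then \eqref{K} has a distributional solution $\cK m$, linear in $m$, such that for each $q<1$ the quantity
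\[
\sum_{l=0}^2\big\|\la\eta\ra^2\mu^{-q}(\eta\partial_\eta)^l(\cK m,\nabla_\xi\cK m)\big\|_{L^2_{\eta,\xi}}+\|\mu^{-q}\cK m\|_{L^6_{\eta,\xi}}
\]
is bounded by a continuous seminorm of $m$ in $\cS$.
\end{Theorem}

\subsection{Truncated expansion and main result}
We seek a solution of the form
\begin{equation}\label{expansion}
F=F_s+K+F_R.
\end{equation}
The smooth function $F_s$ contains the interior terms, the viscous layers and the explicit part of the Knudsen layer. The function $K$ is the rest of the Knudsen layer. Both are constructed from $U_0$ in Section \ref{sec5.1}.

Fix $k\geq6$, and set
\begin{gather*}
w=\jv^{-k},\qquad N=M+\e^2w,\qquad |X|_\sigma^2=\jv^{-3}\big(|X|^2+|v\times X|^2\big),\\
\|h\|_{\infty,k}=\|h/w\|_{L^\infty(\Omega\times\R^3)},\qquad \|h\|_N=\|h/\sqrt N\|_{L^2(\Omega\times\R^3)}.
\end{gather*}
Let $\cX$ be the Hilbert space of functions on $(0,\tau)\times\Omega\times\R^3$ with $\iiint\jv^k(h^2+|\nabla_vh|_\sigma^2)<\infty$. A \emph{test function} is a Lipschitz function with compact support in $[0,\tau)\times\bar\Omega\times\R^3$ that satisfies \eqref{spec}. Suppose that $S,H$ are square integrable for bounded $v$. We say that $h\in\cX$ solves $Dh=S+\dv_vH$, $h(0)=h_0$, with specular reflection if
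\begin{equation}\label{weak}
\iiint(hD\phi+S\phi-H\cdot\nabla_v\phi)+\iint h_0\phi(0)=0
\end{equation}
for all test functions $\phi$. Every kinetic boundary value problem below is understood in this way. A \emph{weak solution} of \eqref{LE}--\eqref{spec} is a solution $F\in\cX$ with $F/w\in L^\infty$.

\begin{Theorem}\label{thm}
Let $\Omega\subset\R^3$ be a smooth bounded domain, $\lambda\in\R$ and $k\geq6$. Let $U_0$ be any smooth solution of \eqref{Euler} on $[0,\tau]\times\bar\Omega$ with positive density and temperature. There are constants $\e_0,C>0$ and functions $F^\e_{\rm in}\geq0$, with $|F^\e_{\rm in}-M(0)|\leq C\e M(0)^{7/8}$, such that the following holds. Let $0<\e\leq\e_0$, and let $F_0\geq0$ satisfy
\begin{equation}\label{data}
\|F_0-F^\e_{\rm in}\|_{N(0)}+\e^3\|F_0-F^\e_{\rm in}\|_{\infty,k}\leq\e^{9/2}.
\end{equation}
\begin{enumerate}
\item[(i)] The problem \eqref{LE}--\eqref{spec} has a nonnegative weak solution on $[0,\tau]$ with $F(0)=F_0$. It is locally H\"older continuous on $(0,\tau]\times\bar\Omega\times\R^3$ and satisfies \eqref{spec} pointwise.
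\item[(ii)] Every nonnegative weak solution with $F(0)=F_0$ satisfies
\begin{equation}\label{rate}
\sup_{t\leq\tau}\|F-M\|_{\infty,k}\leq C\e,\qquad \sup_{t\leq\tau}\|F-M\|_N\leq C\e^{3/2}.
\end{equation}
More precisely, it has the form \eqref{expansion} with
\begin{equation}\label{rem}
\sup_{t\leq\tau}\big(\|F_R\|_N+\e^3\|K+F_R\|_{\infty,k}\big)\leq C\e^{9/2}.
\end{equation}
\item[(iii)] Suppose that $(\bS(u_0)n)_{\tg}$ or $\partial_nT_0$ is nonzero somewhere on $\partial\Omega$ at a time $t$. Then there is $c>0$ such that, for small $\e$, these solutions satisfy
\[
\|(F-M)(t)\|_{\infty,k}\geq c\e,\qquad \|(F-M)(t)\|_N\geq c\e^{3/2}.
\]
\end{enumerate}
\end{Theorem}

\begin{remark}
There is no condition on the curvature of $\partial\Omega$, on the size of $U_0$, on the ratio $\max T_0/\min T_0$, or on the direction of the field at the wall. The perturbation in \eqref{data} needs no regularity and only polynomial decay in $v$.
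\end{remark}

\begin{remark}
As in \cite{GHW,HOW}, the data are well prepared, and initial layers are not considered. We do not prove uniqueness of weak solutions. By (ii), the limit does not depend on the choice of solution.
\end{remark}

\subsection{Key points of the proof}

\subsubsection{The Knudsen layer on a curved wall}
Curvature produces a velocity derivative of the layer. For cutoff kernels this derivative is singular, which is the reason for the geometric correction in \cite{WG,HOW}. For the Landau operator it is controlled by the dissipation. We can therefore use the flat problem \eqref{half} and treat curvature as an error.

We center \eqref{half} at the boundary value of the corrected fluid state, rather than at that of $U_0$. Then one linear Knudsen problem suffices, and it does not act back on the fluid expansion. We never need a pointwise bound on its solution.

\subsubsection{Large velocities}
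An energy estimate with weight $M^{-1}$ contains the factor $DM/M=O(|v|^3)$, while the Coulomb dissipation controls only $\jv^{-1}$. We use the weight $N^{-1}$ instead. Where $|v|^3$ is too large, $\e^2w$ dominates $M$, and $Dw=0$. The added tail is dissipative for large $v$, and its other contributions carry a factor $\e^2$ that cancels the $\e^{-2}$ in \eqref{LE}. This weight takes the place of Caflisch's splitting of the remainder \cite{Caflisch}. The dissipativity of polynomial tails is known from, for example, Carrapatoso--Mischler \cite{CM}.

\subsubsection{The $L^\infty$ estimate}
Large velocities are controlled by the barrier $w$, in the spirit of \cite{CSS}. For bounded velocities we reflect the solution across the wall, as in \cite{GHJO,DGY}, and apply the H\"older estimate of Golse--Imbert--Mouhot--Vasseur \cite{GIMV} at scale $\e^2$. See \cite{KGH} for an $L^2$--$L^\infty$ theory at fixed Knudsen number. Passing from $L^2$ to $L^\infty$ costs $\e^{-3}$, and the $L^2$ estimate requires a perturbation of size $O(\e)$ in $L^\infty$. An error $\e^{9/2}$ in $L^2$ is therefore small enough.

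\smallskip
Section \ref{sec2} reduces the interior and viscous expansions to a fluid system. Section \ref{sec3} treats the two linear problems needed to solve that system. Theorem \ref{thmK} is proved in Section \ref{sec4} and Theorem \ref{thm} in Section \ref{sec5}. Two technical lemmas are proved in the Appendix.

\smallskip
\noindent{\bf Notations.} We write $\jv=(1+|v|^2)^{1/2}$. Positive constants $c,C$ may depend on $\Omega,\lambda,\rho_b,U_0,\tau,k$, but not on $\e$, which is always small. We put $\|h\|_*=\|M^{-3/4}h\|_{L^2(\Omega\times\R^3)}$. Let $d\in C^\infty(\bar\Omega)$ equal the distance to $\partial\Omega$ in a collar of width $3d_0$, with $d\geq3d_0$ elsewhere, and let $e=\nabla d$. In the collar, $y=y(x)$ denotes the nearest boundary point, so that $e=-n(y)$.

\section{Reformulation and boundary conditions}\label{sec2}

\subsection{The collision operator}
For a function $\phi(v)$ let $\phi^0=M^{-1}\FP(M\phi)$ and $\phi^\perp=\phi-\phi^0$. Thus $\phi^0$ is the projection of $\phi$ on the collision invariants in $L^2(M\dd v)$. Set
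\[
|\phi|_M^2=\int M\big(|\nabla\phi|_\sigma^2+\jv^{-1}\phi^2\big)\dd v,\qquad
|\phi|_w^2=\int w\big(|\nabla\phi|_\sigma^2+\jv^{-3}\phi^2\big)\dd v.
\]
We take two facts from Degond--Lemou \cite{DL} and Guo \cite{Guo02}:
\begin{equation}\label{coer}
c|X|_\sigma^2\leq a[M]X\cdot X\leq C|X|_\sigma^2,\qquad -\int\phi L_M(M\phi)\dd v\geq c|\phi^\perp|_M^2.
\end{equation}
They are proved there for $\mu$. By translation and scaling, they hold uniformly for Maxwellians with parameters in a compact set.

\begin{Lemma}\label{lemcoef}
We have $\|a[h]\|_{L^\infty_v}\leq C\|\jv h\|_{L^2_v}$ and
\begin{equation}\label{barrier}
a[M]:\nabla^2w\leq\big(-c\jv^{-3}+C\jv^{-5}\big)w.
\end{equation}
If $|g|\leq w$, then
\begin{equation}\label{coef}
\begin{gathered}
|a[g]|\leq C\jv^{-1},\qquad |b[g]|\leq C\jv^{-2},\qquad |a[g]X\cdot X|\leq C|X|_\sigma^2,\\
|Q(g,M)|\leq C\jv^{-1}M,\qquad |a[g]:\nabla^2w|+|Q(g,w)|\leq C\jv^{-3}w.
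\end{gathered}
\end{equation}
\end{Lemma}
\begin{proof}
The first bound is the Cauchy--Schwarz inequality. The bounds on $|a[g]|$ and $|b[g]|$ follow from $k>3$. Since $\Phi(z)z=0$, we have $\Phi(v-v_*)v\cdot v\leq|v_*|^2/|v-v_*|$. As $k>5$, this gives $a[w]v\cdot v\leq C\jv^{-1}$. Splitting $X$ into its parts parallel and orthogonal to $v$ yields $|a[g]X\cdot X|\leq a[w]X\cdot X\leq C|X|_\sigma^2$. The other estimates follow from $|v-u_0|_\sigma^2\leq C\jv^{-1}$, from $\operatorname{tr}a[M]\geq c\jv^{-1}$, and from
\[
\nabla^2w=\big(-k\jv^{-2}I+k(k+2)\jv^{-4}v\otimes v\big)w.\qedhere
\]
\end{proof}

Note that $Q:\cS\times\cS\to\cS$ and $L:\cH^1\to\cH^{-1}$ are continuous, and commute with orthogonal transformations. The next lemma is proved in Section \ref{sec6.1}.

\begin{Lemma}\label{leminv}
The operator $L$ has a continuous inverse $L^{-1}$ on the space of microscopic elements of $\cS$.
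\end{Lemma}

\subsection{Two-scale functions}
A \emph{profile} is a smooth function $\bar f(t,y,\zeta)$ on $[0,\tau]\times\partial\Omega\times[0,\infty)$ which decays faster than any power of $\zeta$, together with all its derivatives. We put
\[
[\bar f](t,x)=\chi(d/d_0)\,\bar f(t,y(x),d/\e).
\]
Let $\cA$ be the class of families of smooth functions $f^\e(t,x)$ that have an expansion
\[
f^\e\sim\sum_{j\geq0}\e^j\big(f_j+[\bar f_j]\big),\qquad f_j\in C^\infty([0,\tau]\times\bar\Omega).
\]
This means that, for each $l$, all sufficiently long partial sums approximate $f^\e$ within $O(\e^l)$ in $C^l$. Let $\cA^b\supset\e\cA$ be the subclass with $f_0=0$. On $\partial\Omega$, the notation $O(\e^j)$ stands for the trace of an element of $\e^j\cA$. The same definitions apply to $\cS$-valued functions.

Taylor's formula in $d=\e\zeta$ shows that $\cA$ is stable under products, smooth compositions and $\partial_t$, and that
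\begin{equation}\label{calc}
\begin{gathered}
\e\nabla\cA\subset\cA^b,\qquad \nabla[\bar f]\in\e^{-1}[\partial_\zeta\bar f]e+\cA^b,\\
(\partial_t+u_0\cdot\nabla)[\bar f]\in[\bar D\bar f]+\e\cA,\qquad \bar D:=\partial_t+u_0\cdot\nabla_y+\beta\zeta\partial_\zeta,
\end{gathered}
\end{equation}
where $\beta=e\cdot\nabla(u_0\cdot e)|_{\partial\Omega}$. The field operator satisfies
\begin{equation}\label{field}
\cE\cA\subset\cA,\qquad \cE\cA^b\subset\e\cA,\qquad \|\cE f\|_{L^\infty}\leq C\|f\|_{L^\infty},\qquad \|\cE f\|_{L^2}\leq C\|d\,f\|_{L^2}.
\end{equation}
The last two bounds come from the $W^{2,p}$ estimate and Hardy's inequality. For the first two, let $\bar\phi$ be the profile with $-\partial_\zeta^2\bar\phi=\bar f$. Then $-\Delta(\e^2[\bar\phi])\in[\bar f]+\e\cA$, and the boundary value of $\e^2[\bar\phi]$ is removed by $\e^2$ times a smooth harmonic function. We repeat this at each order and apply Schauder estimates to the remainder.

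\subsection{Reformulation of the interior and viscous expansions}
We eliminate the microscopic part by a Chapman--Enskog iteration. Let $U\in U_0+\e\cA$, so that $\nabla_{t,x}U\in\cA$. Put $D_U=D+\cE(\rho-\rho_b)\cdot\nabla_v$. We write $f\in\cA_U$ if $f(t,x,u+\sqrt T\xi)$ is an $\cS$-valued element of $\cA$.

In the variable $\xi$, the operator $Q$ keeps its form, $\FP_U$ becomes $\FP_\mu$, and
\begin{equation}\label{xi}
L_{M_U}=\rho T^{-3/2}L,\qquad D_U=\partial_t+(u+\sqrt T\xi)\cdot\nabla_x+Y\cdot\nabla_\xi .
\end{equation}
Here $Y$ is a quadratic polynomial in $\xi$, whose coefficients are smooth functions of $U$, $\nabla_{t,x}U$ and the field. Hence $D_UM_U\in\cA_U$ and $\e D_U\cA_U\subset\cA_U$. Define
\begin{equation}\label{CE}
G^{(0)}=0,\qquad G^{(l+1)}=L_{M_U}^{-1}\big\{\e^2(\FI-\FP_U)D_U(M_U+G^{(l)})-Q(G^{(l)},G^{(l)})\big\}.
\end{equation}
The first iterate is \eqref{G1}. We take $G=G^{(7)}$, and denote its stress and heat flux by
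\[
\Sigma=\int(v-u)\otimes(v-u)G\dd v,\qquad \bq=\frac12\int(v-u)|v-u|^2G\dd v.
\]

\begin{Lemma}\label{lemCE}
We have $G^{(1)}\in\e^2\cA_U$, $G-G^{(1)}\in\e^3\cA_U$ and $(\FI-\FP_U)\cN(M_U+G)\in\e^7\cA_U$. Moreover,
\begin{equation}\label{NSF}
\Sigma=-\e^2\nu_1(T)\bS(u)+\Sigma',\qquad \bq=-\e^2\nu_2(T)\nabla T+\bq',\qquad \Sigma',\bq'\in\e^3\cA,
\end{equation}
with smooth functions $\nu_1,\nu_2>0$. If $U$ changes by an element of $\e^j\cA$, $j\geq1$, then $\Sigma'$ and $\bq'$ change by elements of $\e^{j+2}\cA$.
\end{Lemma}
\begin{proof}
By Lemma \ref{leminv} and induction, $G^{(l)}\in\e^2\cA_U$ and $G^{(l+1)}-G^{(l)}\in\e^{l+2}\cA_U$. Since $\varrho[G]=0$,
\[
(\FI-\FP_U)\cN(M_U+G)=\e^{-2}L_{M_U}(G^{(8)}-G^{(7)})\in\e^7\cA_U.
\]
The leading terms in \eqref{NSF} are the stress and heat flux of \eqref{G1}. Their form follows from orthogonal invariance, and their sign from \eqref{coer}.

Let $U$ change by an element of $\e^j\cA$, and compare the iterates as functions of $(t,x,\xi)$. The derivatives $\nabla_{t,x}U$ and the coefficients of $Y$ change by $\e^{j-1}\cA$. By \eqref{xi}, \eqref{CE} and induction, each $G^{(l)}$ changes by $\e^{j+1}\cA$. Therefore
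\[
G-G^{(1)}=L_{M_U}^{-1}\big\{\e^2(\FI-\FP_U)D_UG^{(6)}-Q(G^{(6)},G^{(6)})\big\}
\]
changes by $\e^{j+2}\cA$.
\end{proof}

The moments of $\cN(M_U+G)$ are the residuals of the balance laws for mass, momentum and energy. They are linear combinations, with coefficients smooth in $U$, of the components of $\fr=(\fr_p,\fr_u,\fr_s)$, where
\begin{equation}\label{fluid}
\begin{split}
\fr_p&=\partial_tp+u\cdot\nabla p+\tfrac53p\dv u+\tfrac23(\Sigma:\nabla u+\dv\bq),\\
\fr_u&=\partial_tu+u\cdot\nabla u+\rho^{-1}(\nabla p+\dv\Sigma)-\cE(\rho-\rho_b),\\
\fr_s&=\partial_ts+u\cdot\nabla s+p^{-1}(\Sigma:\nabla u+\dv\bq).
\end{split}
\end{equation}

\subsection{Boundary conditions}
A specular wall exchanges no mass, tangential momentum or energy with the gas. These are also the solvability conditions in Theorem \ref{thmK}, as in \cite{GPS,GHW}. We shall therefore choose $U$ so that $\fr$ and the boundary values
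\begin{equation}\label{bc}
\fb_0=u\cdot n,\qquad \fb_1=\e^{-2}\big((\Sigma n)_{\tg},\,\bq\cdot n\big)
\end{equation}
vanish to high order.

\section{Linear hyperbolic and parabolic systems}\label{sec3}
The initial values of the corrections are at our disposal, so compatibility conditions can be avoided. Extend $U_0$ smoothly to $t\in[-1,\tau]$, keeping $p_0>0$ and $u_0\cdot n=0$. Extend all sources smoothly so that they vanish near $t=-1$, and solve with zero data there.

\subsection{The linear hyperbolic system}
Let $\mathfrak L$ be the linearization at $U_0$ of the left side of \eqref{Euler}.

\begin{Lemma}\label{lemhyp}
For smooth $f$ on $[0,\tau]\times\bar\Omega$ and smooth $g$ on $[0,\tau]\times\partial\Omega$, there is a smooth $V=(V_p,V_u,V_s)$ with $\mathfrak LV=f$ and $V_u\cdot n=g$.
\end{Lemma}
\begin{proof}
After subtracting a smooth function we may take $g=0$. Let $\mathfrak L_1$ be the first order part of $\mathfrak L$, and put $|V(t)|_l=\sum_{i\leq l}\|\partial_t^iV(t)\|_{H^{l-i}(\Omega)}$. We use the linear theory of the Euler equations with the slip condition \cite{Schochet}. For smooth $f$ vanishing near $t=-1$, the problem $\mathfrak L_1V=f$, $V_u\cdot n=0$ has a unique smooth solution vanishing near $t=-1$, and
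\[
|V(t)|_l^2\leq C_l\int_{-1}^t|f(t')|_l^2\dd t'\qquad\text{for every }l.
\]
The operator $\mathfrak L-\mathfrak L_1$ is built from smooth multipliers and $\cE$, so it is bounded in each norm $|\cdot|_l$. Hence the Picard iteration converges in all these norms.
\end{proof}

\subsection{The linear parabolic system}
For profiles $\bar u,\bar s$ with $\bar u\cdot n=0$, define
\begin{equation}\label{par}
\mathfrak P(\bar u,\bar s)=
\begin{pmatrix}
\big(\bar D\bar u+\bar u\cdot\nabla u_0+\frac{2}{5\rho_0}\bar s\,\nabla p_0\big)_{\tg}-\frac{\nu_1(T_0)}{\rho_0}\partial_\zeta^2\bar u\\[1mm]
\bar D\bar s+\bar u\cdot\nabla s_0-\frac{2\nu_2(T_0)}{5\rho_0}\partial_\zeta^2\bar s
\end{pmatrix}.
\end{equation}
All coefficients are evaluated on $\partial\Omega$.

\begin{Lemma}\label{lempar}
Let $\bar f$ be a profile and $g(t,y)$ a smooth function, each consisting of a tangent vector and a scalar. There are profiles $\bar u,\bar s$ with $\bar u\cdot n=0$, $\mathfrak P(\bar u,\bar s)=\bar f$ and $\partial_\zeta(\bar u,\bar s)|_{\zeta=0}=g$.
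\end{Lemma}
\begin{proof}
Subtracting $\zeta e^{-\zeta}g$, we may take $g=0$. Follow the flow of $u_0$ on $\partial\Omega$, express $\bar u$ in a frame which is parallel along the flow, and replace $\zeta$ by $\zeta\exp(-\int_{-1}^t\beta)$. The system becomes
\[
\partial_tV-A_1\partial_\zeta^2V+A_2V=f,\qquad \partial_\zeta V|_{\zeta=0}=0.
\]
The matrices depend smoothly on $t$ and on the label $y$ of the trajectory, but not on $\zeta$, and $A_1$ is positive and diagonal. For each $y$ this one-dimensional heat system has a unique energy solution with zero data at $t=-1$.

Derivatives in $(t,y)$ preserve the boundary condition and the zero data. Testing with $\la\zeta\ra^{2l}\partial_{t,y}^\alpha V$ and using induction on $|\alpha|$, we bound $\la\zeta\ra^l\partial_{t,y}^\alpha V$ in $L^\infty_tL^2_\zeta\cap L^2_tH^1_\zeta$ for all $l$ and $\alpha$, uniformly in $y$. The equation then gives the derivatives in $\zeta$. By uniqueness, the solution does not depend on the frame.
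\end{proof}

\section{The Knudsen boundary layer problem}\label{sec4}
We solve \eqref{K} by Fourier transform in $\eta$, with dual variable $\omega$. For hard spheres the specular problem goes back to Golse--Perthame--Sulem \cite{GPS}. In the Coulomb case $L$ has no spectral gap. The spaces $\cH^j$ allow for this, since they are insensitive to the loss of powers of $\la\xi\ra$.

\subsection{Existence for nonzero frequency}
\begin{Lemma}\label{lemres}
For real $\omega\neq0$, the map $i\omega\xi_3-L:\cH^1\to\cH^{-1}$ has an inverse $\FR(\omega)$. The operators $(1+\omega^{-2})^{-1}\FR(\omega):\cH^{-1}\to\cH^1$ are equicontinuous.
\end{Lemma}
\begin{proof}
Write the unknown as $\sqrt\mu f$ and the source as $\sqrt\mu g$. Put $\FL f=-\mu^{-1/2}L(\sqrt\mu f)$ and $A=a[\mu]$. Since $b[\mu]=-A\xi$ and $\dv b[\mu]=-8\pi\mu$,
\begin{equation}\label{Lform}
\FL f=-\dv(A\nabla f)+\tfrac14(A\xi\cdot\xi)f-12\pi\mu f-\sqrt\mu\,a[\sqrt\mu f]:(\xi\otimes\xi-I).
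\end{equation}
Let $\mathcal V$ be the Hilbert space with norm $|f|_{\mathcal V}^2=\int(|\nabla f|_\sigma^2+\la\xi\ra^{-1}|f|^2)$. Split $f=f'+f''$, where $f'\in\operatorname{span}\{\psi_i\sqrt\mu\}$ and $\sqrt\mu f''$ is microscopic. The symmetric form of $\FL$ is bounded on $\mathcal V$. Moreover $\FL f'=0$, and $\la\FL f,f\ra\geq c|f''|_{\mathcal V}^2$ by \eqref{coer}.

\smallskip
\noindent{\it Step 1. The basic estimate.} For $\delta>0$, the Lax--Milgram theorem gives a solution $f\in\mathcal V\cap L^2(\la\xi\ra\dd\xi)$ of
\[
i\omega\xi_3f+\FL f+\delta\la\xi\ra f=g.
\]
Testing with $f$ gives $|f''|_{\mathcal V}^2\leq C|g|_{\mathcal V'}|f|_{\mathcal V}$. Now test with $\xi_3f'$. Since $\int\xi_3^2|f'|^2\geq c|f'|_{\mathcal V}^2$, we get
\[
|\omega||f'|_{\mathcal V}\leq C\big\{(1+|\omega|)|f''|_{\mathcal V}+\delta|f|_{\mathcal V}+|g|_{\mathcal V'}\big\}.
\]
For $\delta\ll\min\{1,|\omega|\}$, the two inequalities imply
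\begin{equation}\label{basic}
|f|_{\mathcal V}\leq C(1+\omega^{-2})|g|_{\mathcal V'}.
\end{equation}

\noindent{\it Step 2. Gaussian weights} (compare \cite{SG}). Let $0\leq q<1$ and $\gamma=\frac q4\min\{|\xi|^2,\Lambda\}$. Test with $e^{2\gamma}f$ and take the real part. The term with $\omega$ drops out, and the term with $\delta$ is nonnegative. Since $A\nabla\gamma\cdot\nabla\gamma\leq\frac{q^2}4A\xi\cdot\xi$, the first two terms of \eqref{Lform} contribute at least
\[
\int A\nabla(e^\gamma f)\cdot\nabla(e^\gamma\bar f)+\frac{1-q^2}4\int(A\xi\cdot\xi)|e^\gamma f|^2\geq c_q|e^\gamma f|_{\mathcal V}^2-C|f|_{\mathcal V}^2.
\]
The last two terms are bounded by $C_q|f|_{\mathcal V}|e^\gamma f|_{\mathcal V}$, because $e^\gamma\sqrt\mu$ has Gaussian decay. Thus
\begin{equation}\label{agmon}
|e^\gamma f|_{\mathcal V}\leq C_q\big(|f|_{\mathcal V}+|e^\gamma g|_{\mathcal V'}\big).
\end{equation}
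The last norm is bounded by a seminorm of $\sqrt\mu g$ in $\cH^{-1}$, uniformly in $\Lambda$. Let $\Lambda\to\infty$ and then $\delta\to0$. As $q<1$ is arbitrary, a weak limit gives a solution $\sqrt\mu f\in\cH^1$ with the stated bounds. Step 1 applies with $\delta=0$ to any solution in $\cH^1$, which proves uniqueness.
\end{proof}

\subsection{Spatial decay}
\begin{proof}[Proof of Theorem \ref{thmK}]
Let $\hat S(\omega)=\int e^{-i\omega\eta}S\dd\eta$ and $h(\omega)=\FR(\omega)\hat S(\omega)$. We show that $h$ is regular at $\omega=0$.

\smallskip
\noindent{\it Step 1. Expansion at zero frequency.} The function $S$ is piecewise smooth and compactly supported in $\eta$, with values in $\cS$. Hence $\hat S=\sum_j(i\omega)^jS_j$, where $S_j\in\cS$ has parity $(-1)^j$ in $\xi_3$. The first coefficient $S_0=-\xi_3m$ is microscopic. We construct $h_j\in\cS$ of parity $(-1)^j$ such that
\begin{equation}\label{hj}
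\xi_3h_{j-1}-Lh_j=S_j,\qquad h_{-1}=0.
\end{equation}
Let $j$ be even, and suppose that $\xi_3h_{j-1}-S_j$ is microscopic. This is true for $j=0$. Put
\begin{align*}
h_j&=L^{-1}(\xi_3h_{j-1}-S_j)+\psi\mu,\\
h_{j+1}&=L^{-1}(\FI-\FP_\mu)(\xi_3h_j-S_{j+1})+\alpha\xi_3\mu,
\end{align*}
where $\alpha\in\R$ and $\psi\in\operatorname{span}\{1,\xi_1,\xi_2,|\xi|^2\}$. We require $\xi_3h_j-S_{j+1}$ and $\xi_3h_{j+1}-S_{j+2}$ to be microscopic. By parity, these are $1+4$ linear equations for the five unknowns $(\psi,\alpha)$.

The corresponding homogeneous system says that $\xi_3\psi\mu$ and $\xi_3L^{-1}(\xi_3\psi\mu)+\alpha\xi_3^2\mu$ are microscopic. Integrating the second function against $\psi$ gives $\int\xi_3\psi L^{-1}(\xi_3\psi\mu)=0$. So $\psi=0$ by \eqref{coer}, and then $\alpha=0$. The system is therefore uniquely solvable, and the induction continues.

\smallskip
\noindent{\it Step 2. The remainder.} Set
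\[
h^a=\chi(|\omega|)\sum_{j=0}^{13}(i\omega)^jh_j,\qquad \tilde S=\hat S-(i\omega\xi_3-L)h^a,\qquad \vartheta=\omega\partial_\omega.
\]
Then $h=h^a+\FR\tilde S$. For each $l$, in every seminorm of $\cS$,
\[
\vartheta^l\tilde S=O\big(\min\{|\omega|^{14},|\omega|^{-1}\}\big).
\]
Near $0$ this follows from \eqref{hj}. At infinity it holds because $(\eta\partial_\eta)^lS$ is piecewise smooth with compact support.

By the resolvent identity, $\FR$ is smooth for $\omega\neq0$, and
\[
\vartheta\FR=-\FR(i\omega\xi_3)\FR=-\FR-\FR L\FR.
\]
Thus $\vartheta^l\FR=O((1+\omega^{-2})^{l+1})$ as an operator from $\cH^{-1}$ to $\cH^1$. For $l\leq4$ we obtain $\vartheta^l(\FR\tilde S)=O(\min\{|\omega|^4,|\omega|^{-1}\})$ in $\cH^1$. Consequently
\[
\partial_\omega^j\vartheta^lh=O(\la\omega\ra^{-1})\quad\text{in }\cH^1,\qquad j,l\leq2,
\]
as distributions on the whole line.

Define $\cK m$ as the inverse Fourier transform of $h$. It solves the equation in \eqref{K}. By the uniqueness in Lemma \ref{lemres}, it is real and has the required symmetry. Plancherel's theorem gives the $L^2$ bounds, and also $\mu^{-q}\cK m\in H^{1/3}(\R;H^1(\R^3))\subset L^6$. Every step is linear and continuous in $m$.
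\end{proof}

\section{Construction of the expansion and remainder estimate}\label{sec5}

\subsection{Construction of $F_s$ and $K$}\label{sec5.1}
We first construct the fluid state. The scheme is the one used for weak viscous layers under Navier conditions \cite{IS,WW}.

\begin{Proposition}\label{propU}
There is a state $U\in U_0+\e(0,[\bar u_1],[\bar s_1])+\e^2\cA$ with
\[
\fr\in\e^7\cA,\qquad \fb_0=0,\qquad \fb_1=O(\e^7).
\]
Its first layer satisfies
\begin{equation}\label{Neu}
\partial_\zeta\bar u_1|_{\zeta=0}=(\bS(u_0)n)_{\tg},\qquad \tfrac25T_0\,\partial_\zeta\bar s_1|_{\zeta=0}=\partial_nT_0.
\end{equation}
\end{Proposition}
\begin{proof}
Let $(H_j)$ be the statement that $U\in U_0+\e\cA$ satisfies
\begin{gather*}
p-p_0\in\e^2\cA,\qquad (u-u_0)\cdot e\in\e^2\cA,\\
\fr\in\e^j\cA+\e^{j-1}(\cA^b,\cA^be,0),\qquad \fb_0=O(\e^j),\qquad \fb_1=O(\e^{j-1}).
\end{gather*}
We pass from $(H_j)$ to $(H_{j+1})$ by three corrections of the form $\e^jV$ with $V\in\cA$, and we write $\delta$ for the resulting changes. By Lemma \ref{lemCE} and \eqref{calc}, any such correction changes $\fb_1$ by $O(\e^{j-1})$. It changes the terms of \eqref{fluid} that contain $\Sigma$ or $\bq$ by $\e^j\cA^b$. By \eqref{field}, the field changes by $\e^{j+1}\cA$ if $V\in\cA^b$.

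The state $U_0$ satisfies $(H_1)$, with $\fr\in\e^2\cA$ and $\fb_0=0$. So Steps 1 and 2 are needed only for $j\geq2$.

\smallskip
\noindent{\it Step 1. Pressure and normal velocity in the layer.} Take $V=([\bar p],[\bar a]e,0)$. By \eqref{calc},
\[
\delta\fr\in\e^{j-1}\big(\tfrac53p_0[\partial_\zeta\bar a],\ \rho_0^{-1}[\partial_\zeta\bar p]e,\ 0\big)+\e^j\cA.
\]
Integrating from $\zeta=\infty$, we choose $\bar a$ and $\bar p$ to cancel the terms of order $\e^{j-1}$. Now $\fr\in\e^j\cA$, and the bounds on $\fb_0,\fb_1$ still hold.

\smallskip
\noindent{\it Step 2. The interior term.} Take $V$ smooth and independent of $\e$. Then $\delta\fr\in\e^j(\mathfrak LV+\cA^b)$ and $\delta\fb_0=\e^jV_u\cdot n$. By Lemma \ref{lemhyp} we can arrange that $\fr\in\e^j\cA^b$ and $\fb_0=O(\e^{j+1})$.

\smallskip
\noindent{\it Step 3. Tangential velocity and entropy in the layer.} Take $V=(0,[\bar u],[\bar s])$ with $\bar u\cdot n=0$. Then $\delta\fb_0=0$. By \eqref{calc}, we have $\dv[\bar u]\in\cA^b$, $[\bar u]\cdot\nabla\cA\subset\cA$ and $(u-u_0)\cdot\nabla V\in\e\cA$. In particular the quadratic term $\e^{2j}[\bar u]\cdot\nabla V$ belongs to $\e^{j+1}\cA$, also when $j=1$.

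At fixed pressure, $\partial_sT=\frac25T$ and $\partial_s\rho^{-1}=\frac25\rho^{-1}$. Lemma \ref{lemCE} gives, modulo $\e^{j+2}\cA$,
\[
\delta\Sigma=-\e^{j+1}\nu_1\big(e\otimes[\partial_\zeta\bar u]+[\partial_\zeta\bar u]\otimes e\big),\qquad
\delta\bq=-\tfrac25\e^{j+1}\nu_2T_0[\partial_\zeta\bar s]e.
\]
We insert these formulas in \eqref{fluid} and \eqref{bc}, and use $\nabla p\in\nabla p_0+\e\cA$. This yields
\begin{gather*}
\delta\fr\in\e^j\big(0,[\mathfrak P(\bar u,\bar s)]\big)+\e^j(\cA^b,\cA^be,0)+\e^{j+1}\cA,\\
\delta\fb_1=\e^{j-1}\big(\nu_1\partial_\zeta\bar u,\ \tfrac25\nu_2T_0\partial_\zeta\bar s\big)\big|_{\zeta=0}+O(\e^j).
\end{gather*}
By Lemma \ref{lempar} we can cancel the leading profiles of $(\fr_u)_{\tg}$ and $\fr_s$, together with the leading term of $\fb_1$. This gives $(H_{j+1})$. For $j=1$ the Neumann conditions are \eqref{Neu}.

Once $(H_9)$ is reached, we subtract $\chi(d/d_0)\fb_0(t,y)n(y)\in\e^9\cA$ from $u$. Then $\fb_0=0$, and the other two bounds persist.
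\end{proof}

From now on $U$ is this state. For a given smooth function $F_s$, the linearization of $\cN$ at $F_s$ is
\[
\cN'h=Dh+E[F_s]\cdot\nabla_vh+\cE\varrho[h]\cdot\nabla_vF_s-\e^{-2}L_{F_s}h.
\]

\begin{Proposition}\label{propapp}
There are a smooth function $F_s$ satisfying \eqref{spec} and a function $K\in\cX$, supported in $\{d\leq2\e\}$, with the following properties, uniformly for $t\in[0,\tau]$.
\begin{enumerate}
\item[(a)] For $|\beta|\leq2$,
\[
\e^{-2}|\partial_v^\beta(F_s-M_U)|+\e^{-1}|\partial_v^\beta(F_s-M)|+\e^{-1}|\cN(F_s)|\leq CM^{7/8}.
\]
\item[(b)] We have $\|M^{-7/8}K\|_{L^6(\Omega\times\R^3)}^6\leq C\e^{20}$ and
\[
\sup_{y\in\partial\Omega}\int_0^{2\e}\!\!\int_{\R^3}M^{-7/4}\big(K^2+|\nabla_vK|^2\big)\dd v\dd d\leq C\e^8.
\]
\item[(c)] In the sense of \eqref{weak}, $\cN(F_s)+\cN'K=S_1+(\FI-\FP)(S_0+\dv_vH)$, where
\[
\|S_1\|_*+\e\|(S_0,H)\|_*\leq C\e^{9/2}.
\]
\end{enumerate}
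\end{Proposition}
\begin{proof}
Put $F_b=M_U+G$. By Lemma \ref{lemCE} and Proposition \ref{propU}, $\cN(F_b)\in\e^7\cA_U$. Let $(\rho^0,u^0,T^0)(t,y)$ and $M^0(t,y,v)$ be the boundary values of $(\rho,u,T)$ and $M_U$. The parameters of $M_U$ differ from those of $M$ by $O(\e)$, and so do those of $M^0$ when $d\leq2\e$. Hence a bound by $M_U^{15/16}$ or $(M^0)^{15/16}$ implies a bound by $CM^{7/8}$. We use this repeatedly.

\smallskip
\noindent{\it Step 1. The boundary defect.} Let $m=F_b(t,y,v)-F_b(t,y,R_yv)$ on $\partial\Omega$. Since $u^0\cdot n=0$, the Maxwellian does not contribute to $m$. By \eqref{NSF} and $\fb_1=O(\e^7)$, both $(\bS(u)n)_{\tg}$ and $\partial_nT$ are $O(\e)$. So \eqref{G1} and Lemma \ref{lemCE} give $m=O(\e^3)$.

The moments of $(v\cdot n)m$ are combinations of $(\Sigma n)_{\tg}$ and $\bq\cdot n$, so they are $O(\e^9)$. We subtract from $m$ a combination of the functions $(v\cdot n)\psi M^0$, where $\psi$ is a collision invariant even under $R_y$. In this way we obtain an odd function $m_0=m+O(\e^9)$ such that $(v\cdot n)m_0$ is microscopic.

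Choose a smooth orthogonal matrix $\mathcal O(y)$ with third column $e$. This is possible locally on $\partial\Omega$. The layer below depends linearly on $m$, so the general case follows by a partition of unity in $y$. Introduce
\[
\xi=\frac{\mathcal O^\top(v-u^0)}{\sqrt{T^0}},\qquad \eta=\frac{\rho^0d}{\e^2(T^0)^2}.
\]
Then $R_y$ becomes $\xi\mapsto\xi^*$, and by \eqref{xi}
\begin{equation}\label{scale}
(v\cdot e)\partial_d-\e^{-2}L_{M^0}=\e^{-2}\rho^0(T^0)^{-3/2}(\xi_3\partial_\eta-L).
\end{equation}
As functions of $\xi$, both $m$ and $m_0$ are $O(\e^3)$ in $\cS$, with all their $(t,y)$ derivatives. Define
\[
\hat F=-\tfrac12\chi(\eta)m,\qquad F_s=F_b+\hat F,\qquad K_1=\chi(d/\e)\,\cK m_0.
\]
The function $F_s$ satisfies \eqref{spec}. Since $\hat F$ is odd, $\varrho[\hat F]=0$ and $E[F_s]=\cE(\rho-\rho_b)$. As $\hat F$ has size $\e^3$ and varies on the scale $\e^2$, (a) follows. Theorem \ref{thmK} gives (b) for $K_1$, even with the additional weight $\la\eta\ra^4$ in the second bound.

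\smallskip
\noindent{\it Step 2. The error due to curvature.} Let $\kappa=\cK m_0-\frac12\chi(\eta)m_0$, which solves $\xi_3\partial_\eta\kappa=L\kappa$ for $\eta>0$. By the chain rule and \eqref{scale},
\begin{equation}\label{flat}
(D_U-\e^{-2}L_{M^0})(\hat F+K_1)=r+\e^{-1}\chi'(d/\e)(v\cdot e)\kappa+O(\e^7M^{7/8}),
\end{equation}
where $r=\chi(d/\e)\mathcal Z\kappa$. Here $\mathcal Z$ is a linear combination of $\partial_t$, $\nabla_y$, $\eta\partial_\eta$ and $\nabla_\xi$. Its coefficients are polynomials in $\xi$, and they are bounded in $(t,y,d)$ together with their $(t,y)$ derivatives.

The identity \eqref{flat} holds in the sense of \eqref{weak}. To see this, convolve $\cK m_0$ in $\eta$ with an even mollifier. The result is specular at $\eta=0$ and belongs to $H^1$, so the chain rule and Green's formula apply to it. All terms converge by Theorem \ref{thmK}.

That theorem also gives $\|r\|_*\leq C\e^4$. The second term on the right of \eqref{flat} is supported in $\eta\geq c/\e$, so its norm is at most $C\e^{-1}\e^2\e^4=C\e^5$.

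\smallskip
\noindent{\it Step 3. Correction of the moments of $r$.} Let $r_i=\int\psi_ir\dd v$. After integration by parts in $\xi$, the $r_i$ involve only $\kappa$, $\nabla_{t,y}\kappa$ and $\eta\partial_\eta\kappa$. A derivative in $(t,y)$ at fixed $d$ adds one more factor $\nabla_{t,y}$ or $\eta\partial_\eta$. By Theorem \ref{thmK}, for each $(t,y)$,
\[
\int_0^{2\e}\la d/\e^2\ra^4\big(|r_i|^2+|\nabla_{t,y}r_i|^2\big)\dd d\leq C\e^8.
\]
Hence $c_i(t,y,d)=\int_d^{2\e}r_i(t,y,d')\dd d'$ satisfies $|c_i|+|\nabla_{t,y}c_i|\leq C\e^5$.

Choose $\Theta_i(t,y,v)\in\operatorname{span}\{(v\cdot e)\psi_jM^0\}$ with $\int(v\cdot e)\psi_j\Theta_i\dd v=\delta_{ij}$. This is possible because the Gram matrix is positive definite. Set
\[
K_2=\sum_i\big(c_i-\chi(d/\e)c_i|_{d=0}\big)\Theta_i,\qquad K=K_1+K_2.
\]
Then $K_2$ vanishes on $\partial\Omega$ and for $d\geq2\e$, and $|\partial_v^\beta K_2|\leq C\e^5M^{7/8}$. This completes the proof of (b). Furthermore,
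\begin{equation}\label{K2}
r+D_UK_2=\Big(r-\sum_ir_i(v\cdot e)\Theta_i\Big)+O\big(\e^4M^{7/8}\mathbf 1_{d\leq2\e}\big).
\end{equation}
The expression in parentheses is microscopic and has norm at most $C\e^4$. The last term has norm at most $C\e^{9/2}$.

\smallskip
\noindent{\it Step 4. Conclusion.} Expanding $Q$, we find
\begin{align*}
\cN(F_s)+\cN'K={}&\cN(F_b)+(D_U-\e^{-2}L_{M^0})(\hat F+K_1)+D_UK_2+\cE\varrho[K]\cdot\nabla_vF_s\\
&-\e^{-2}\big\{L_{F_b-M^0}\hat F+Q(\hat F,\hat F)+L_{F_s-M^0}K_1+L_{F_s}K_2\big\}.
\end{align*}
The first line has the form required in (c). This follows from \eqref{flat}, \eqref{K2} and the bound $\|\cE\varrho[K]\|_{L^2}\leq C\e^5$, which is a consequence of \eqref{field} and (b).

The second line is microscopic. Since $\nabla U$ is bounded, $F_b-M^0$ and $F_s-M^0$ are $O(\e^2\la\eta\ra M^{7/8})$ on $\{d\leq2\e\}$, together with their $v$ derivatives. We write $Q(K_1,\cdot)$ in the second form of \eqref{Q}, and $Q(\cdot,K_1)$ in the first. The first three terms in braces then have the form $S_0+\dv_vH$ with norm at most $C\e^6$. The last one has norm at most $C\e^{11/2}$. Multiplying by $\e\cdot\e^{-2}$ gives (c).
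\end{proof}

\subsection{$L^2$--$L^\infty$ estimate of the remainder}
The function $F=F_s+h$ solves \eqref{LE} if $g=h$ in the linear equation
\begin{equation}\label{lin}
(\cN'+\cB_g)h=-\cN(F_s),\qquad \cB_gh:=\cE\varrho[g]\cdot\nabla_vh-\e^{-2}(\FI-\FP)Q(g,h).
\end{equation}
The projection has no effect when $g=h$. For $g\neq h$ it keeps the collision term microscopic. The moments of $Q(g,h)$ are
\[
\int\psi_iQ(g,h)\dd v=\int h\big(a[g]:\nabla^2\psi_i+2b[g]\cdot\nabla\psi_i\big)\dd v.
\]
We shall estimate $F_R=h-K$ in $L^2$, and $h$ itself in $L^\infty$.

\subsubsection{The local operator}
For a function $f$ with $|f|\leq C_1w$, define
\[
\cT_fh=Dh+E[f]\cdot\nabla_vh-\e^{-2}\big\{\dv_v(a[f]\nabla_vh)-b[f]\cdot\nabla_vh\big\}.
\]
We call $f$ \emph{elliptic} if $a[f]X\cdot X\geq c_1|X|_\sigma^2$. In the next two lemmas, constants also depend on $C_1$ and $c_1$. The first lemma is proved in Section \ref{sec6.2}.

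\begin{Lemma}\label{lemrefl}
{\rm(a)} Let $h\in\cX$ satisfy \eqref{weak}. Then $h$ is continuous in time with values in $L^2(\Omega\times\{|v|<\Lambda\})$, for every $\Lambda$. Let $\Gamma(h)=h^2$ or $\Gamma(h)=h_+^2$, and let $\phi$ be Lipschitz, specular and compactly supported in $v$. Then
\[
\frac{\mathrm d}{\mathrm dt}\iint\Gamma(h)\phi=\iint\big\{\Gamma(h)D\phi+\Gamma'(h)S\phi-H\cdot\nabla_v(\Gamma'(h)\phi)\big\}.
\]
{\rm(b)} Let $f$ be elliptic, and let $h\in\cX$ solve $\cT_fh=S$ with $|h|+\e^2|S|\leq B$ for $t\leq t_0$. Then $h$ is locally H\"older continuous on $(0,t_0]\times\bar\Omega\times\R^3$ and satisfies \eqref{spec} pointwise. For fixed $\e$ and $B$, the local H\"older bounds are uniform. If $t_0\geq\e^2$, $|v_0|\leq\Lambda$ and $0<\delta<\frac18$, then
\begin{equation}\label{DG}
|h(t_0,x_0,v_0)|\leq C_\Lambda\delta^\alpha B+C_\Lambda\delta^{-3}\e^{-3}\|h(t_0)\|_{L^2(\{|x-x_0|<C\e^2\}\times\R^3)},
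\end{equation}
where $\alpha>0$ and $C_\Lambda$ do not depend on $\e$ or $\delta$.
\end{Lemma}

\begin{Lemma}\label{lemmax}
Assume that $a[f]\geq0$, and let $h\in\cX$ solve $\cT_fh=S$.
\begin{enumerate}
\item[(a)] If $h(t_1)\leq0$, and $S\leq0$ almost everywhere on $\{h>0\}$, then $h\leq0$ for $t\geq t_1$.
\item[(b)] For $t\geq t_1$,
\[
\|h(t)\|_{\infty,k}\leq e^{C(t-t_1)/\e^2}\Big(\|h(t_1)\|_{\infty,k}+\int_{t_1}^t\|S\|_{\infty,k}\Big).
\]
\end{enumerate}
If $f$ is elliptic, then for $h_0/w,S/w\in L^\infty$ there is a unique solution $h\in\cX$ with $h(0)=h_0$. For fixed $\e$, its norm in $\cX$ is controlled by the norms of the data.
\end{Lemma}
\begin{proof}
For (a), apply Lemma \ref{lemrefl}(a) with $\Gamma(h)=h_+^2$ and $\phi=\chi(|v|/\Lambda)$. We integrate the drift terms by parts, use $\dv_vb[f]=-8\pi f$, and let $\Lambda\to\infty$. This gives $\frac{\mathrm d}{\mathrm dt}\iint h_+^2\leq C\e^{-2}\iint h_+^2$, which proves (a). For (b), let $\beta(t)$ be the right side. Since $|\cT_fw|\leq C\e^{-2}w$, part (a) applies to $\pm h-\beta w$.

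For existence we use J.-L. Lions' theorem \cite{Lions}, as in \cite{Degond}. It solves a variational problem in a Hilbert space when the bilinear form is continuous in the unknown and coercive on a space of test functions. Let $\mathfrak a(h,\phi)$ be the weak form of $\cT_fh$, tested with $e^{-\theta t}\jv^k\phi$. For each test function $\phi$ it is continuous in $h\in\cX$. In $\mathfrak a(\phi,\phi)$ the boundary term vanishes by \eqref{spec}, and the field term is of order zero after integration by parts. By \eqref{coef}, $|b[f]\cdot X|\leq C|X|_\sigma$. Hence, for $\theta$ large depending on $\e$,
\[
\mathfrak a(\phi,\phi)\geq c_\e\|\phi\|_\cX^2+\tfrac12\|\jv^{k/2}\phi(0)\|_{L^2}^2.
\]
This gives a solution and its bound. Uniqueness follows from (a).
\end{proof}

In the rest of this subsection we assume
\begin{equation}\label{gsmall}
\|g(t)\|_{\infty,k}\leq\e .
\end{equation}
The estimates hold with the same constants on any interval $[0,\tau']$, $\tau'\leq\tau$, on which \eqref{gsmall} holds. Put $g_1=F_s+g-M$ and $g_2=F_s-M$. Then $|g_1|\leq C\e w$. By \eqref{coer} and \eqref{coef}, the function $F_s+g=M+g_1$ is elliptic.

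\subsubsection{$L^2$-estimate}
\begin{Lemma}\label{lemL2}
Assume \eqref{gsmall}, and let $F_R\in\cX$ solve
\[
(\cN'+\cB_g)F_R=S_1+(\FI-\FP)(S_0+\dv_vH).
\]
Then
\[
\|F_R(t)\|_N^2\leq C\|F_R(0)\|_N^2+C\int_0^t\big(\|S_1\|_*^2+\e^2\|(S_0,H)\|_*^2\big).
\]
\end{Lemma}
\begin{proof}
Write $F_R=N\phi$ and $E=E[F_s+g]$. The weight $N$ is specular, and for fixed $\e$ it is comparable to $w$. We apply Lemma \ref{lemrefl}(a) with the weight $\chi(|v|/\Lambda)/N$, and let $\Lambda\to\infty$. Since $L_{g_2}F_R$ is microscopic, we obtain
\begin{align}
\frac12\frac{\mathrm d}{\mathrm dt}\|F_R\|_N^2={}&\frac1{\e^2}\iint\phi L_MF_R-\frac12\iint\phi^2(D+E\cdot\nabla_v)N\notag\\
&+\frac1{\e^2}\iint\phi^\perp\big\{Q(g_1,F_R)+Q(F_R,g_2)\big\}\label{energy}\\
&+\iint\phi\big(S_1-\cE\varrho[F_R]\cdot\nabla_vF_s\big)+\iint\big(\phi^\perp S_0-\nabla_v\phi^\perp\cdot H\big).\notag
\end{align}
In Steps 1--3 we fix $(t,x)$ and put $Z^2=\int N\phi^2\dd v$. Note that $|\phi^0|\leq CZ\jv^2$, and similarly for its derivatives, so that $|\phi^\perp|_w\leq|\phi|_w+CZ$. For a weight $W\in\{w,N\}$, two integrations by parts give
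\begin{equation}\label{ident}
\int\phi\,Q(f,W\phi)\dd v=-\int Wa[f]\nabla\phi\cdot\nabla\phi\dd v+\frac12\int\phi^2Q(f,W)\dd v.
\end{equation}

\noindent{\it Step 1. The dissipation.} We split
\[
L_MF_R=L_M(M\phi)+\e^2Q(M,w\phi)+\e^2Q(w\phi,M).
\]
The first term is covered by \eqref{coer}. By \eqref{barrier}, $Q(M,w)\leq-c\jv^{-3}w+CM$. Thus \eqref{ident} yields
\[
\int\phi\,Q(M,w\phi)\dd v\leq-c|\phi|_w^2+CZ^2.
\]
For the third term, $\|a[w\phi]\|_{L^\infty_v}\leq C\|\jv w\phi\|_{L^2_v}\leq C|\phi|_w$. By \eqref{Q},
\[
\Big|\int\phi\,Q(w\phi,M)\dd v\Big|\leq CZ|\phi|_w+CZ^2.
\]
Altogether,
\begin{equation}\label{diss}
\e^{-2}\int\phi L_MF_R\dd v\leq-c\e^{-2}|\phi^\perp|_M^2-c|\phi|_w^2+CZ^2.
\end{equation}

\noindent{\it Step 2. Transport of the weight.} Since $Dw=0$ and $E$ is bounded,
\[
|(D+E\cdot\nabla_v)N|\leq C\jv^3M+CN.
\]
If $\jv\geq\e^{-1/4}$, then $\jv^3M\leq C\e^2w\leq CN$. Otherwise $\jv^3\leq\e^{-1}\jv^{-1}$, and we split $\phi=\phi^0+\phi^\perp$. This gives
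\begin{equation}\label{transp}
\int\phi^2|(D+E\cdot\nabla_v)N|\dd v\leq C\e^{-1}|\phi^\perp|_M^2+CZ^2.
\end{equation}

\noindent{\it Step 3. The perturbation of the Maxwellian.} By \eqref{ident} and \eqref{coef},
\[
\Big|\int\phi^\perp Q(g_1,N\phi^\perp)\dd v\Big|\leq C\e\big(|\phi^\perp|_M^2+\e^2|\phi^\perp|_w^2\big).
\]
The second form of \eqref{Q} and Proposition \ref{propapp}(a) give
\begin{align*}
|Q(g_1,N\phi^0)|&\leq C\e Z\big(\jv^3M+\e^2\jv^{-1}w\big),\\
|Q(F_R,g_2)|&\leq C\e M^{7/8}(Z+|F_R|).
\end{align*}
Therefore
\begin{equation}\label{pert}
\begin{split}
&\e^{-2}\Big|\int\phi^\perp\{Q(g_1,F_R)+Q(F_R,g_2)\}\dd v\Big|\\
&\qquad\leq C\e^{-1}|\phi^\perp|_M^2+C\e|\phi|_w^2+C\e^{-1}|\phi^\perp|_MZ+CZ^2.
\end{split}
\end{equation}

\noindent{\it Step 4. Conclusion.} By \eqref{field}, the last line of \eqref{energy} is at most
\[
C\|F_R\|_N\big(\|S_1\|_*+\|F_R\|_N\big)+C\Big(\int_\Omega|\phi^\perp|_M^2\dd x\Big)^{1/2}\|(S_0,H)\|_*.
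\]
For small $\e$, Young's inequality and \eqref{diss} absorb all the terms containing $|\phi^\perp|_M$ or $|\phi|_w$ here and in \eqref{transp}--\eqref{pert}. Gronwall's inequality finishes the proof.
\end{proof}

\subsubsection{$L^\infty$-estimate}
\begin{Lemma}\label{lemLinf}
Assume \eqref{gsmall} and $\|h_0\|_{\infty,k}<\infty$. Then \eqref{lin} has a unique solution $h\in\cX$ with $h/w\in L^\infty$ and $h(0)=h_0$. It satisfies
\[
\|h(t)\|_{\infty,k}\leq C\Big(\|h_0\|_{\infty,k}+\e^3+\e^{-3}\sup_{t'\leq t}\|(h-K)(t')\|_N\Big).
\]
\end{Lemma}
\begin{proof}
With $f=F_s+g$, equation \eqref{lin} reads $\cT_fh=S$, where
\[
S=\e^{-2}\big\{8\pi fh+Q(h,F_s)-\FP Q(g,h)\big\}-\cE\varrho[h]\cdot\nabla_vF_s-\cN(F_s).
\]
No derivative of $h$ appears in $S$. By \eqref{coef}, \eqref{field} and Proposition \ref{propapp}(a),
\begin{equation}\label{source}
|S(t)|\leq C\e^{-2}\big(\|h(t)\|_{\infty,k}+\e^3\big)w^2.
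\end{equation}
Existence and uniqueness follow by Picard iteration from Lemma \ref{lemmax}. Part (b) of that lemma and Gronwall's inequality also give
\begin{equation}\label{short}
\|h(t)\|_{\infty,k}\leq C(\|h_0\|_{\infty,k}+\e^3),\qquad t\leq\e^2.
\end{equation}
Now fix $t$. Let $B=\e^3+\sup_{t'\leq t}\|h(t')\|_{\infty,k}$. Let $B_\Lambda$ be the sum of $\|h_0\|_{\infty,k}$ and the supremum of $|h|/w$ over $t'\leq t$, $|v|\leq\Lambda$.

\smallskip
\noindent{\it Step 1. Large velocities.} By \eqref{barrier} and \eqref{coef}, there is $\Lambda_0$ such that $a[f]:\nabla^2w\leq-c\jv^{-3}w$ for $|v|\geq\Lambda_0$. Choose $C_2\geq k\|E[f]\|_{L^\infty}$, independent of $\e$ and $g$. Then
\[
\cT_f(e^{C_2t'}w)\geq c\e^{-2}\jv^{-3}w,\qquad |v|\geq\Lambda_0.
\]
For $\Lambda\geq\Lambda_0$, consider the barrier
\[
\bar h=(B_\Lambda+C_3\Lambda^{3-k}B)e^{C_2t'}w.
\]
If $C_3$ is large, \eqref{source} shows that $\cT_f(\pm h-\bar h)\leq0$ for $|v|\geq\Lambda$. Also $|h|\leq\bar h$ for $|v|\leq\Lambda$ and at $t'=0$. Lemma \ref{lemmax}(a) gives $|h|\leq\bar h$ everywhere. We fix $\Lambda$ so large that $C_3\Lambda^{3-k}e^{C_2\tau}\leq\frac12$, and obtain
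\begin{equation}\label{BL}
B\leq C(B_\Lambda+\e^3).
\end{equation}

\noindent{\it Step 2. Bounded velocities.} We use \eqref{short} for $t'\leq\e^2$, and \eqref{DG} for $t'\geq\e^2$. The part of the collar in a ball of radius $C\e^2$ projects onto a set of area $O(\e^4)$ in $\partial\Omega$. By Proposition \ref{propapp}(b), the $L^2$ norm of $K$ over such a ball is at most $C\e^6$. Since $N$ is bounded,
\[
B_\Lambda\leq C\delta^\alpha B+C_\delta\Big(\|h_0\|_{\infty,k}+\e^3+\e^{-3}\sup_{t'\leq t}\|(h-K)(t')\|_N\Big).
\]
We insert this in \eqref{BL} and fix $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
{\it Step 1. Nonnegative initial data.} At $t=0$, define
\[
K^\flat=K\mathbf 1_{\{|K|\leq\e^2M^{7/8}\}},\qquad F^\e_{\rm in}=\max\{F_s+K^\flat,0\}.
\]
The $L^6$ bound in Proposition \ref{propapp}(b) gives $\|K-K^\flat\|_N^2\leq C\e^{-8}\e^{20}$.

We have $F_s+K^\flat=M_U+O(\e^2M^{7/8})$ and $M_U\geq cM^{41/40}$. So the negative part of $F_s+K^\flat$ is $O(\e^2M^{7/8})$, and it is supported where $M^{3/20}\leq C\e^2$. On that set $\e^2M^{3/8}\leq C\e^6M^{3/40}$. Hence
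\[
|F^\e_{\rm in}-F_s(0)|\leq C\e^2M^{7/8},\qquad \|F^\e_{\rm in}-F_s(0)-K(0)\|_N\leq C\e^6.
\]
In particular $|F^\e_{\rm in}-M(0)|\leq C\e M(0)^{7/8}$. By \eqref{data}, the function $h_0=F_0-F_s(0)$ satisfies
\[
\|h_0\|_{\infty,k}\leq C\e^{3/2},\qquad \|h_0-K(0)\|_N\leq C\e^{9/2}.
\]

\noindent{\it Step 2. The linear map.} Let $g$ satisfy \eqref{gsmall}, and let $h$ be given by Lemma \ref{lemLinf}. Then $F_R=h-K$ solves
\[
(\cN'+\cB_g)F_R=-\big(\cN(F_s)+\cN'K\big)-\cB_gK.
\]
By Proposition \ref{propapp}(b), $Q(g,K)=\dv_vH$ with $\|H\|_*\leq C\e^4\|g\|_{\infty,k}$. The same bound holds for $\cE\varrho[g]\cdot\nabla_vK$. Lemma \ref{lemL2} and Proposition \ref{propapp}(c) give
\begin{equation}\label{final2}
\|F_R(t)\|_N^2\leq C\e^9+C\e^6\int_0^t\|g\|_{\infty,k}^2.
\end{equation}
Lemma \ref{lemLinf} then yields, with $C_0$ independent of $\e$ and $g$,
\begin{equation}\label{finalinf}
\|h(t)\|_{\infty,k}^2\leq C_0\e^3+C_0\int_0^t\|g\|_{\infty,k}^2.
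\end{equation}
Choose $\e_0$ so that $C_0\e_0e^{C_0\tau}\leq\frac14$. The set
\[
\mathcal C=\big\{g:\|g(t)\|_{\infty,k}^2\leq C_0\e^3e^{C_0t}\text{ for almost every }t\big\}
\]
is closed and convex in $L^2((0,\tau)\times\Omega\times\R^3)$. Its elements satisfy \eqref{gsmall}, and by \eqref{finalinf} the map $g\mapsto h$ sends $\mathcal C$ into itself.

\smallskip
\noindent{\it Step 3. Existence.} Fix $\e$. The image of $\mathcal C$ is bounded by $\e w$, is bounded in $\cX$, and has uniform local H\"older bounds by Lemma \ref{lemrefl}(b). So it is precompact in $L^2$.

Let $g_l\to g$ in $\mathcal C$. Along a subsequence, the images $h_l$ converge strongly in $L^2$ and weakly in $\cX$. The coefficients $a[g_l]$, $b[g_l]$ and $\cE\varrho[g_l]$ are uniformly bounded and converge in $L^2_{\rm loc}$. Hence the limit solves \eqref{lin}, and the uniqueness in Lemma \ref{lemLinf} shows that the map is continuous.

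Schauder's theorem gives a fixed point $h$, and $F=F_s+h$ is a weak solution. Since $F$ is elliptic and $\cT_F(-F)=-8\pi\e^{-2}F^2\leq0$, Lemma \ref{lemmax}(a) gives $F\geq0$. Together with Lemma \ref{lemrefl}(b), this proves (i).

\smallskip
\noindent{\it Step 4. Arbitrary weak solutions.} Let $F\geq0$ be a weak solution with $F(0)=F_0$. Then $h=F-F_s$ solves \eqref{lin} with $g=h$. Let $[0,t_*]$ be the largest interval on which $\|h(t)\|_{\infty,k}\leq\e$. There \eqref{finalinf} and Gronwall's inequality give
\[
\|h(t)\|_{\infty,k}^2\leq C_0\e^3e^{C_0\tau}\leq\e^2/4.
\]
We have $a[F]\geq0$ and $|\cT_Fh|\leq C'w$, with $C'$ depending on $F$ and $\e$. If $t_*<\tau$, Lemma \ref{lemmax}(b) would therefore give $\|h(t)\|_{\infty,k}\leq\e$ on a longer interval. Thus $t_*=\tau$, and \eqref{rem} follows from \eqref{final2}.

\smallskip
\noindent{\it Step 5. The rates.} By Propositions \ref{propU} and \ref{propapp}(a),
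\[
F-M=\e\Big\{[\bar u_1]\cdot\frac{v-u_0}{T_0}+[\bar s_1]\Big(\frac{|v-u_0|^2}{5T_0}-1\Big)\Big\}M+O(\e^2M^{7/8})+h.
\]
Here $\|h\|_{\infty,k}\leq C\e^{3/2}$ and $\|h\|_N\leq C\e^4$. The first term is a layer of amplitude $\e$ and width $\e$, which proves \eqref{rate}. Under the assumption of (iii), \eqref{Neu} shows that $(\bar u_1,\bar s_1)(t)\not\equiv0$. The first term then has size at least $c\e$ in $\|\cdot\|_{\infty,k}$, and at least $c\e^{3/2}$ in $\|\cdot\|_N$. It dominates the other two terms, and (iii) follows.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{leminv}}\label{sec6.1}
We use the notation from the proof of Lemma \ref{lemres}. Let $S=\sqrt\mu g\in\cS$ be microscopic. By \eqref{coer} and the Lax--Milgram theorem, there is a unique $f\in\mathcal V$ with $f'=0$ and $\FL f=-g$. It satisfies $|f|_{\mathcal V}\leq C|g|_{\mathcal V'}$. The proof of \eqref{agmon} applies with $\omega=\delta=0$. So $h=\sqrt\mu f$ belongs to $\cH^1$, and it solves
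\[
a[\mu]:\nabla^2h=S-16\pi\mu h-a[h]:\nabla^2\mu.
\]
If all derivatives of $h$ up to order $l$ belong to $\cH^0$, the same is true of the right side. The matrix $a[\mu]$ has bounded derivatives and satisfies $a[\mu]\geq c\la\xi\ra^{-3}I$. Hence the interior $H^{l+2}$ estimate on the unit ball centered at $\xi$ holds with a constant polynomial in $\la\xi\ra$. Such factors are absorbed by changing the exponent $q<1$ in the definition of $\cH^0$. By induction $h\in\cS$, and each seminorm of $h$ is bounded by a seminorm of $S$. \qed

\subsection{Proof of Lemma \ref{lemrefl}}\label{sec6.2}
{\it Step 1. Reflection.} We use the mirror extension of \cite{GHJO,DGY}. Let $y(z_1,z_2)$ be a local parametrization of $\partial\Omega$. For small $z_3\neq0$ of either sign, put
\[
x=\Xi(z)=y(z_1,z_2)-|z_3|\,n(y(z_1,z_2)),\qquad v=\Xi'(z)\mv,
\]
where $\Xi'$ is the Jacobian matrix. Let $\tilde h(t,z,\mv)=h(t,x,v)$. The two limits of $v$ as $z_3\to0^\pm$, with $\mv$ fixed, are related by $R_x$. On each side,
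\[
v\cdot\nabla_x=\mv\cdot\nabla_z+\mathcal G\cdot\nabla_\mv,\qquad \mathrm dx\dd v=J(z)\dd z\dd\mv.
\]
Here $\mathcal G$ is quadratic in $\mv$, with bounded coefficients. The density $J=(\det\Xi')^2$ is positive, and it is Lipschitz across $z_3=0$. The vector field $J(\mv,\mathcal G)$ is divergence free.

Let $\phi(t,z,\mv)$ be Lipschitz with compact support in the chart. The sum of the values of $\phi/J$ at the two preimages of $(x,v)$ is a test function. Inserting it in \eqref{weak}, we obtain
\begin{equation}\label{folded}
(\partial_t+\mv\cdot\nabla_z)\tilde h=\tilde S-\mathcal G\cdot\nabla_\mv\tilde h+\dv_\mv\big((\Xi')^{-1}\tilde H\big)
\end{equation}
in distributions across $z_3=0$. Away from the boundary we use the identity chart. Finitely many charts cover $\bar\Omega$.

\smallskip
\noindent{\it Step 2. The chain rule.} After multiplication by a cutoff, $\tilde h$ belongs to $L^2_{t,z}H^1_\mv$, and the right side of \eqref{folded} belongs to $L^2_{t,z}H^{-1}_\mv$. Convolution in $z$ commutes with $\partial_t+\mv\cdot\nabla_z$. The convolved functions have time derivatives in $L^2_{t,z}H^{-1}_\mv$, so the usual chain rule applies to them. Applied to their differences, it shows that they converge in $C_tL^2$. Since $\Gamma'$ of these functions converges in $L^2_{t,z}H^1_\mv$, the chain rule holds for $\tilde h$.

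A specular Lipschitz function $\phi$ pulls back to a Lipschitz function $\tilde\phi$. We test with $J\tilde\phi$ and sum over a partition of unity in $x$. Each boundary chart counts its contribution twice, and is divided by two. This proves (a).

\smallskip
\noindent{\it Step 3. The H\"older estimate.} We use the following theorem from \cite{GIMV}. Let
\[
\mathcal Q_r=\{-r^2<t\leq0,\ |z-t\mv_0|<r^3,\ |\mv-\mv_0|<r\}.
\]
Suppose that $W\in L^\infty_tL^2_{z,\mv}\cap L^2_{t,z}H^1_\mv$ solves
\[
(\partial_t+\mv\cdot\nabla_z)W=\dv_\mv(A_1\nabla_\mv W)+A_2\cdot\nabla_\mv W+A_3\quad\text{in }\mathcal Q_1,
\]
where the coefficients are bounded and measurable, and $A_1$ is symmetric and uniformly elliptic. Then
\[
\|W\|_{C^\alpha(\mathcal Q_{1/2})}\leq C\big(\|W\|_{L^2(\mathcal Q_1)}+\|A_3\|_{L^\infty(\mathcal Q_1)}\big).
\]
The constants $\alpha>0$ and $C$ depend only on the ellipticity constants and on bounds for $|A_2|$ and $|\mv_0|$.

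Let $(z_0,\mv_0)$ correspond to $(x_0,v_0)$, and put $W(t,z,\mv)=\tilde h(t_0+\e^2t,z_0+\e^2z,\mv)$. By \eqref{folded}, $W$ solves an equation of this type, with
\[
A_1=(\Xi')^{-1}a[f](\Xi')^{-\top},\qquad A_2=-(\Xi')^{-1}(b[f]+\e^2E[f])-\e^2\mathcal G,\qquad A_3=\e^2\tilde S.
\]
For $|v_0|\leq\Lambda$, these coefficients satisfy the assumptions uniformly in $\e$. Thus $\|W\|_{C^\alpha(\mathcal Q_{1/2})}\leq C_\Lambda B$. Comparing $W(0,0,\mv_0)$ with its mean over $\{|z|<\delta,\ |\mv-\mv_0|<\delta\}$ at $t=0$ gives \eqref{DG}.

The same argument on smaller cylinders gives the local H\"older bounds at all positive times. Continuity of $\tilde h$ across $z_3=0$ is exactly the condition \eqref{spec}. \qed

\begin{thebibliography}{99}

\bibitem{Caflisch} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 651--666.

\bibitem{CSS} S. Cameron, L. Silvestre and S. Snelson, Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 625--642.

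\bibitem{CM} K. Carrapatoso and S. Mischler, Landau equation for very soft and Coulomb potentials near Maxwellians, \emph{Ann. PDE} 3 (2017), Paper 1.

\bibitem{Degond} P. Degond, Global existence of smooth solutions for the Vlasov--Fokker--Planck equation in 1 and 2 space dimensions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 519--542.

\bibitem{DL} P. Degond and M. Lemou, Dispersion relations for the linearized Fokker--Planck equation, \emph{Arch. Ration. Mech. Anal.} 138 (1997), 137--167.

\bibitem{DGO} H. Dong, Y. Guo and Z. Ouyang, The Vlasov--Poisson--Landau system with the specular-reflection boundary condition, \emph{Arch. Ration. Mech. Anal.} 246 (2022), 333--396.

\bibitem{DGY} H. Dong, Y. Guo and T. Yastrzhembskiy, Kinetic Fokker--Planck and Landau equations with specular reflection boundary condition, \emph{Kinet. Relat. Models} 15 (2022), 467--516.

\bibitem{DYY} R. Duan, D. Yang and H. Yu, Compressible fluid limit for smooth solutions of the Landau equation, arXiv:2207.01184.

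\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot and A. F. Vasseur, Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019), 253--295.

\bibitem{GPS} F. Golse, B. Perthame and C. Sulem, On a boundary layer problem for the nonlinear Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 103 (1988), 81--96.

\bibitem{Guo02} Y. Guo, The Landau equation in a periodic box, \emph{Comm. Math. Phys.} 231 (2002), 391--434.

\bibitem{Guo10} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{GHW} Y. Guo, F. Huang and Y. Wang, Hilbert expansion of the Boltzmann equation with specular boundary condition in half-space, \emph{Arch. Ration. Mech. Anal.} 241 (2021), 231--309.

\bibitem{GHJO} Y. Guo, H. J. Hwang, J. W. Jang and Z. Ouyang, The Landau equation with the specular reflection boundary condition, \emph{Arch. Ration. Mech. Anal.} 236 (2020), 1389--1454; correction, ibid. 240 (2021).

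\bibitem{GJ} Y. Guo and J. Jang, Global Hilbert expansion for the Vlasov--Poisson--Boltzmann system, \emph{Comm. Math. Phys.} 299 (2010), 469--501.

\bibitem{GJJ} Y. Guo, J. Jang and N. Jiang, Acoustic limit for the Boltzmann equation in optimal scaling, \emph{Comm. Pure Appl. Math.} 63 (2010), 337--361.

\bibitem{HOW} F. Huang, J. Ouyang and Y. Wang, Hilbert expansion of the Boltzmann equation on a 2-dimensional disk with specular boundary condition, arXiv:2504.14932.

\bibitem{IS} D. Iftimie and F. Sueur, Viscous boundary layers for the Navier--Stokes equations with the Navier slip conditions, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 145--175.

\bibitem{JLT} N. Jiang, Y.-L. Luo and S. Tang, Compressible Euler limit from Boltzmann equation with Maxwell reflection boundary condition in half-space, arXiv:2101.11199.

\bibitem{KGH} J. Kim, Y. Guo and H. J. Hwang, An $L^2$ to $L^\infty$ framework for the Landau equation, \emph{Peking Math. J.} 3 (2020), 131--202.

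\bibitem{LLXZ} Y. Lei, S. Liu, Q. Xiao and H. Zhao, Hilbert expansion for Coulomb collisional kinetic models, \emph{Quart. Appl. Math.}

\bibitem{Lions} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{Nishida} T. Nishida, Fluid dynamical limit of the nonlinear Boltzmann equation to the level of the compressible Euler equation, \emph{Comm. Math. Phys.} 61 (1978), 119--148.

\bibitem{OW} J. Ouyang and Y. Wang, Hilbert expansion of Boltzmann equation with soft potentials and specular boundary condition in half-space, arXiv:2310.02337.

\bibitem{OWu} Z. Ouyang and L. Wu, Global well-posedness of Landau equation in bounded domains, arXiv:2610.40517.

\bibitem{Schochet} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.

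\bibitem{Sone} Y. Sone, \emph{Molecular Gas Dynamics: Theory, Techniques, and Applications}, Birkh\"auser, 2007.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 287--339.

\bibitem{WW} Y.-G. Wang and M. Williams, The inviscid limit and stability of characteristic boundary layers for the compressible Navier--Stokes equations with Navier-friction boundary conditions, \emph{Ann. Inst. Fourier} 62 (2012), 2257--2314.

\bibitem{WG} L. Wu and Y. Guo, Geometric correction for diffusive expansion of steady neutron transport equation, \emph{Comm. Math. Phys.} 336 (2015), 1473--1553.

\end{thebibliography}

\end{document}
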